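\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\o}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\bd}{\partial}
\newcommand{\bbd}{\bar{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{Symplectic foliations from random sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{abstract}
 We give a short, self-contained proof of the theorem of Calvo,
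 Mu\~noz and Presas on the existence of symplectic foliations.
 One application of the Lov\'asz local lemma takes the place of
 the theory of estimated transversality.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A holomorphic foliation of codimension one is given by a $1$-form
$\a$, with values in a line bundle, which solves the equation
 \begin{equation} \label{eqn:integrable}
 \a\wedge d\a=0.
 \end{equation}
Calvo, Mu\~noz and Presas \cite{CMP05} carried this notion over to
symplectic geometry. We recall their definitions. Throughout,
$(M,\o)$ is a closed symplectic manifold of dimension $2n\geq 4$.
(Compactness is a standing assumption in \cite{CMP05}, and on a
surface the first definition allows no singular points.)

\begin{definition} \label{def:foliation}
 A symplectic foliation is a smooth $1$-form $\a$ on $M$, with
 values in a complex line bundle, which satisfies
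 \eqref{eqn:integrable} and the following two conditions. Its zero
 set $S_\a$ is a finite union of symplectic submanifolds of real
 codimension at least four, with transverse and symplectic
 intersections. Off $S_\a$, the kernel of $\a$ is symplectic of
 real codimension two. Foliations which differ by a real linear
 isomorphism of the line bundle are called equivalent.
\end{definition}

A chart with values in $\C^n$ is {\em adapted\/} if $\o$ agrees with
the standard form at its centre.

\begin{definition} \label{def:kupka}
 A symplectic foliation is of Kupka type if $S_\a$ is a disjoint
 union of pieces of two kinds:
 \begin{enumerate}
 \item points at which $\a=\sum z_j\,dz_j$ in an adapted chart;
 \item symplectic submanifolds of codimension four, at each point of
 which $\a=\eta(z_1,z_2)$ in an adapted chart, where $\eta$ is a
 $1$-form in two complex variables that vanishes only at $0$ and
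 has $d\eta(0)\neq0$.
 \end{enumerate}
\end{definition}

The basic examples are Donaldson's symplectic Lefschetz pencils
\cite{Do99}. All we need to know about a pencil is that, off its
singular set, its leaves are the fibres of a submersion to $\CP^1$.
Our purpose is to prove the main theorem of \cite{CMP05}.

\begin{theorem} \label{thm:main}
 On $(M,\o)$ there is a symplectic foliation of Kupka type which is
 not equivalent to a symplectic Lefschetz pencil. There is also a
 symplectic foliation which is not of Kupka type.
\end{theorem}

The class $[\o]$ is arbitrary, and the forms $\eta$ that we obtain
are holomorphic.

The proof in \cite{CMP05} embeds $M$ in a projective space and pulls
back a holomorphic foliation. It rests on the embedding and
transversality theorems of \cite{MPS02}, on Donaldson's quantitative
Sard theorem \cite{Do99}, and on Auroux's form \cite{Au00} of
Donaldson's iterative globalization. Auroux \cite{Au02} later
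simplified the Sard theorem, keeping an approximation by polynomials
of growing degree and the iteration. The recent treatment for curves
in \cite{HX26} also has these two steps. We use none of these
results, and we do not assume that Lefschetz pencils exist. Instead
we take a random sum of peak sections. It is nearly degenerate on a
given small ball only with small probability, and distant balls are
almost independent, so the Lov\'asz local lemma deals with all the
balls at once. That lemma and Lelong's volume inequality, both stated
below, are the only results we quote beyond basic geometry and
analysis. We do not treat the further results of \cite{CMP05} on
pull-backs of general foliations and their uniqueness up to isotopy.

Several ideas are borrowed. The peak sections and the plan of
correcting a pencil near its singular set are Donaldson's
\cite{Do96,Do99}. Auroux \cite{Au01,Au02} expressed transversality as
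the avoidance by a jet of a set of codimension greater than $n$, and
combined polynomial perturbations with Lelong's inequality. The use
of holomorphic limits in place of estimates follows Mohsen
\cite{Mo19}. Our first foliation is a branched pencil, as in
\cite{CMP05}. For the second we prescribe a local model by means of a
peak section, as Gayet and Welschinger do for random hypersurfaces
\cite{GW14}. The new ingredient is the argument of section
\ref{sec:construction}, which we have not found in the literature.

Section \ref{sec:model} describes the holomorphic model and section
\ref{sec:ah} sets up the asymptotically holomorphic sections. In
section \ref{sec:foliations} we show that a generic section gives a
foliation of Kupka type, and in section \ref{sec:construction} we
construct generic sections. The two examples which prove theorem
\ref{thm:main} are in section \ref{sec:examples}.

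\section{The holomorphic model} \label{sec:model}

For a pair $F=(u,v)$ of smooth complex functions put
 $$
 a(F)=u\,dv-2v\,du.
 $$
Then $da(F)=3\,du\wedge dv$, so $a(F)$ satisfies
\eqref{eqn:integrable}. Moreover $a(hu,h^2v)=h^3a(u,v)$ for every
function $h$, and $a(F)=u^3\,d(v/u^2)$ where $u\neq0$.

Let $\SP$ be the space of pairs of complex polynomials of degree at
most two on $\C^n$, and let $N=\dim_\C\SP$. For a smooth map $F$ from
an open set of $\C^n$ to $\C^2$ we write
 $$
 jF(z)=\Big(\frac{\bd^{|I|}F}{\bd z^I}(z)\Big)_{|I|\leq2}\in\C^N .
 $$

\begin{lemma} \label{lem:Z}
 There is an algebraic set $Z\subset\C^N$, of complex codimension at
 least $n+1$, such that the following holds whenever $F=(u,v)$ is
 holomorphic near $z$ and $jF(z)\notin Z$.
 \begin{enumerate}
 \item If $F(z)=0$, then $dF(z)$ is surjective.
 \item If $F(z)\neq0$ and $a(F)$ vanishes at $z$, then $u(z)\neq0$
 and $z$ is a non-degenerate critical point of $v/u^2$.
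 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $Z$ be the Zariski closure of the union of the three sets of
 jets
 \begin{gather*}
 \{u=v=0,\ du\wedge dv=0\},\qquad \{u=0,\ du=0\},\\
 \{u\neq0,\ d(v/u^2)=0,\ \det\operatorname{Hess}(v/u^2)=0\}.
 \end{gather*}
 Their codimensions are $2+(n-1)$, $1+n$ and $n+1$. For the third,
 note that the jets of $u$ and $v/u^2$ are algebraic coordinates on
 $\{u\neq0\}$. Taking the closure does not change the dimension.
 Property (i) is clear. So is (ii), since $a(F)=-2v\,du$ at a point
 where $u=0$.
\end{proof}

\begin{lemma} \label{lem:tube}
 Given $R>0$, there is a constant $C$ such that for all $t>0$
 $$
 \vol\{w\in\C^N \,:\, |w|\leq R,\ \dist(w,Z)\leq t\}\leq C\,t^{2n+2}.
 $$
\end{lemma}

\begin{proof}
 We may assume that $t\leq1$ and that $Z$ is irreducible, of
 dimension $m\leq N-n-1$. Bounded parts of $Z$ have finite
 $2m$-dimensional volume. Lelong's inequality says that the part of
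 $Z$ in a ball of radius $r$ centred on $Z$ has at least the volume
 of a ball of radius $r$ in $\C^m$ (see \cite[chapters 0 and
 3]{GH78}). Hence a maximal $t$-separated subset of
 $Z\cap\{|w|\leq R+1\}$ has $O(t^{-2m})$ points. The balls of radius
 $2t$ about them cover the set in the statement, whose volume is
 therefore $O(t^{2N-2m})$.
\end{proof}

\section{Asymptotically holomorphic sections} \label{sec:ah}

Fix an almost complex structure $J$ compatible with $\o$, with metric
$g$. Choose closed $2$-forms $\beta_i$ such that the classes
$[\beta_i]/2\pi$ are integral and form a basis of $H^2(M;\R)$, and
write $[\o]=\sum t_i[\beta_i]$. For a positive integer $k$ put
 $$
 \o_k=k\o-\sum\big(kt_i-\lfloor kt_i\rfloor\big)\beta_i .
 $$
The class $[\o_k]/2\pi$ is integral, so there is a hermitian line
bundle $L$ with a unitary connection of curvature $-i\o_k$. We work
with sections of
 $$
 E=L\oplus L^{2}.
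 $$
The index $k$ is usually omitted, and $k$ is always large. Norms and
distances refer to the metric $kg$. The symbols $O(1)$ and $o(1)$ are
uniform on $M$ as $k\to\infty$, and positive constants $c$, $C$ do not
depend on $k$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$
which equals $1$ on $[0,1]$ and has compact support in $[0,2)$.

\begin{definition}
 A sequence $s$ of sections of $E$ is asymptotically holomorphic if
 $|\nabla^rs|=O(1)$ and $|\nabla^r\bbd s|=o(1)$ for all $r\geq0$. It
 is negligible if $|\nabla^rs|=o(1)$ for all $r\geq0$.
\end{definition}

For each $x\in M$ choose a unitary identification of $(T_xM,g,J)$
with $\C^n$. The {\em chart at $x$\/} is $z\mapsto\exp_x(z/\sqrt k)$;
in it, the distance to $x$ is $|z|$. Trivialize $L$ over this chart
by radial parallel transport. The form $\o_k-k\o$ is bounded in
$C^\infty$ before rescaling. So, by Taylor's formula, on the ball
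$|z|\leq2\log k$ the tensors $kg$, $k\o$, $\o_k$ and $J$ differ from
the standard ones by $O(k^{-1/3})$ in every $C^r$ norm. The connection
form is the radial primitive of the curvature, so it differs from
$\frac14\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$ by $O(k^{-1/3})$ in the
same sense. Let $\s_x$ be the local section of $L$ given by the
function $e^{-|z|^2/4}$. Then
 \begin{equation} \label{eqn:frame}
 \nabla\s_x=\Big(-\frac12\sum\bar z_j\,dz_j+O(k^{-1/3})\Big)\s_x ,
 \end{equation}
and the leading term is of type $(1,0)$. For a pair $P=(P',P'')$ of
complex polynomials define the {\em peak section\/}
 $$
 \tau_{x,P}=\chi\big(|z|/\log k\big)\,\big(P'\s_x,\ P''\s_x^2\big),
 $$
extended by zero to $M$.

\begin{lemma} \label{lem:peak}
 For $P$ in a bounded set of pairs of polynomials of bounded degree,
 and for all $r\geq0$ and $x,y\in M$,
 $$
 |\nabla^r\tau_{x,P}(y)|\leq C_r\,e^{-d(x,y)},\qquad
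 |\nabla^r\bbd\tau_{x,P}(y)|\leq C_r\,k^{-1/3}e^{-d(x,y)}.
 $$
\end{lemma}

\begin{proof}
 Each derivative is bounded by a polynomial in $|z|$ times
 $e^{-|z|^2/4}$, hence by $Ce^{-2|z|}$. By \eqref{eqn:frame}, each
 term of $\nabla^r\bbd\tau_{x,P}$ contains either one of the errors
 $O(k^{-1/3})$ or a derivative of the cut-off. On the support of the
 latter, $e^{-|z|}\leq1/k$.
\end{proof}

Let $\Lambda\subset M$ be a maximal set of points at mutual distances
at least $1$. The unit balls about these points cover $M$. Comparing
volumes, a ball of radius $R\geq1$ contains at most $CR^{2n}$ points
of $\Lambda$. Summing over shells, we get for $y\in M$ and $R\geq0$
 \begin{equation} \label{eqn:tail}
 \sum_{q\in\Lambda,\ d(q,y)\geq R}e^{-d(q,y)}\leq Ce^{-R/2}.
 \end{equation}

Let $s$ be asymptotically holomorphic. In the chart at $p\in\Lambda$
write $s=(u\s_p,v\s_p^2)$, and call $F_p=(u,v)$ the {\em local
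expression\/} of $s$. On $|z|\leq2$ it is bounded in every $C^r$ norm,
and $\bd F_p/\bd\bar z_j=o(1)$ by \eqref{eqn:frame}. Now take points
$x_k\in M$, for infinitely many $k$. Each of them has a coordinate
$z_k$ with $|z_k|\leq1$ in the chart at some $p_k\in\Lambda$. By the
Arzel\`a--Ascoli theorem, along a subsequence $z_k\to z_\infty$ and
$F_{p_k}\to F$ in $C^\infty$ on $|z|\leq 2$, with $F$ holomorphic. We
call $(F,z_\infty)$ a {\em limit of $s$ along $x_k$}.

\begin{definition} \label{def:generic}
 An asymptotically holomorphic sequence is generic if all its limits
 $(F,z_\infty)$ satisfy $jF(z_\infty)\notin Z$.
\end{definition}

Adding a negligible sequence does not change the limits, so it
preserves genericity.

\section{From generic sections to symplectic foliations}
\label{sec:foliations}

To a section $s=(s_1,s_2)$ of $E$ we attach
 $$
 \a=s_1\nabla s_2-2s_2\nabla s_1,\qquad B=s^{-1}(0),\qquad
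 f=s_2/s_1^2 .
 $$
If $s=(u\s,v\s^2)$ in a local frame $\s$ of $L$, then
$\a=a(u,v)\s^3$. So $\a$ is a $1$-form with values in $L^3$ which
satisfies \eqref{eqn:integrable}, whatever $s$ is. Where $s_1\neq0$
we have $\a=s_1^3\,df$, and there we modify $f$ by modifying $s_2$.

Call a complex covector $\xi$ {\em positive\/} if
$|\xi^{0,1}|<|\xi^{1,0}|$. Its kernel is then symplectic of
codimension two, because $i\xi\wedge\bar\xi\wedge\o^{n-1}$ is a
positive multiple of $(|\xi^{1,0}|^2-|\xi^{0,1}|^2)\,\o^n$.

\begin{proposition} \label{prop:kupka}
 Let $s$ be generic. For large $k$, the form $\a$ becomes a
 symplectic foliation of Kupka type after we add a negligible
 sequence to $s$, and then change $s_2$ in arbitrarily small
 neighbourhoods of finitely many zeros of $\a$ outside $B$. The
 resulting section is transverse to zero.
\end{proposition}

\begin{proof}
 Apply lemmas \ref{lem:base} and \ref{lem:critical} below, in this
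 order, and then lemma \ref{lem:morse} at each point of the finite
 set $\Delta$ of lemma \ref{lem:critical}. The last two steps change
 neither $B$ nor the section near $B$. In the end $\a$ is positive
 off $B\cup\Delta$, and it has the models of definition
 \ref{def:kupka} at the points of $\Delta$ and of $B$.
\end{proof}

\begin{lemma} \label{lem:base}
 Let $s$ be generic.
 \begin{enumerate}
 \item There is $c>0$ such that, for large $k$, the map $\nabla s$
 has a right inverse of norm at most $1/c$ where $|s|\leq c$, and
 $\a$ is positive where $0<|s|\leq c$.
 \item After adding a negligible sequence to $s$, the set $B$ is a
 symplectic submanifold along which $\a$ is as in definition
 \ref{def:kupka}(ii), with $\eta$ holomorphic.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (i) If there were no such bound on the right inverse, some limit
 would have $F(z_\infty)=0$ and $dF(z_\infty)$ not surjective,
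 against lemma \ref{lem:Z}. Next, $\a=\lambda\circ\nabla s$, where
 $\lambda(\xi_1,\xi_2)=s_1\xi_2-2s_2\xi_1$ is complex linear with
 norm between $|s|$ and $2|s|$. So where $|s|\leq c$ we have
 $|\a|\geq c|s|$ and $|\a^{0,1}|=o(1)|s|$.

 (ii) We first make $\nabla s$ complex linear along $B$, for some
 compatible complex structure. Let $T:T_xM\to E_x$ be a real linear
 surjection with symplectic kernel, and let $W$ be the
 $\o$-orthogonal of the kernel. Polar decomposition with respect to
 $g|_W$ gives a compatible complex structure $J_W$ on $W$. Put
 $$
 I=TJ_W(T|_W)^{-1},\qquad A=\tfrac12(1-iI).
 $$
 Then $AI=iA$. Hence $AT$ is complex linear for the compatible
 structure $J_x'$ on $T_xM$ which is the sum of $J_W$ and any
 compatible structure on $\ker T$. The endomorphism $A$ is a smooth
 function of $(T,g,\o)$, and $A=1$ if $T$ is $J$-linear.

 Take $T=\nabla s$ on $\{|s|\leq c\}$. By (i) and \eqref{eqn:frame},
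 in any limit along points of this set, $T$ converges near
 $z_\infty$ to a field of complex linear surjections. So $A$ is
 defined on this set for large $k$, and $A-1$ is $o(1)$ with all its
 derivatives. Replace $s$ by
 $$
 s+\chi\big(2|s|/c\big)(A-1)s .
 $$
 This is a negligible change which preserves $B$. At $x\in B$ the new
 derivative $AT$ is surjective and $J'_x$-linear. In particular $B$
 is symplectic of codimension four.

 Write the new section as $(u\s,v\s^2)$ near $x\in B$. Choose linear
 coordinates $\ell_1,\dots,\ell_n$ on $T_xM$, unitary for $\o$ and
 $J_x'$, such that $\ell_1$ and $\ell_2$ are complex linear
 combinations of $du(x)$ and $dv(x)$. Let $z_1,z_2$ be the same
 combinations of $u$ and $v$, and complete them to a chart centred at
 $x$ with $dz_j(x)=\ell_j$. This chart is adapted, and in it
 $u\,dv-2v\,du$ is a holomorphic form $\eta(z_1,z_2)$ of the required
 kind.
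\end{proof}

\begin{lemma} \label{lem:critical}
 Let $s$ be generic and let $\Delta$ be the set of zeros of
 $\a^{1,0}$ outside $B$. For large $k$, the set $\Delta$ is finite
 and $s_1\neq0$ on it. After a negligible change of $s_2$, supported
 where $s_1\neq0$, the form $\a$ is positive off $B\cup\Delta$, and in
 the chart at each $y\in\Delta$
 $$
 f=f(y)+Q(z)+O(|z|^3)
 $$
 for a non-degenerate complex quadratic form $Q$.
\end{lemma}

\begin{proof}
 We start with an observation valid for any generic sequence. Let
 $x_k\notin B$ be points at which $\a$ is not positive, and take a
 limit $(F,z_\infty)$ along them. By lemma \ref{lem:base}(i),
 $F(z_\infty)\neq0$. Since $|\a^{1,0}|\leq|\a^{0,1}|=o(1)$ at $x_k$,
 the form $a(F)$ vanishes at $z_\infty$. By lemma \ref{lem:Z}, near
 $z_\infty$ the norm $|s_1|$ is bounded below, and $f$ converges in
 $C^\infty$ to a holomorphic function with a non-degenerate critical
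 point at $z_\infty$. View $\bd f$ as a map to $\C^n$, through its
 values on the vectors $\bd/\bd(\operatorname{Re}z_j)$. It converges
 to a local diffeomorphism vanishing at $z_\infty$. By the inverse
 function theorem there is a fixed ball about $z_\infty$ in which,
 for large $k$, the map $\bd f$ has exactly one zero $y_k$. Moreover
 $y_k\to z_\infty$, and on this ball
 \begin{equation} \label{eqn:linear}
 |\bd f(z)|\geq c\,|z-y_k| .
 \end{equation}

 The observation applies to any sequence of points of $\Delta$.
 Arguing by contradiction, we obtain $\rho\in(0,1)$ with the
 following properties for all large $k$. The balls of radius $2\rho$
 about the points of $\Delta$ are disjoint, $|s_1|\geq\rho$ on them,
 and at their centres $\nabla\bd f$ has an inverse of norm at most
 $1/\rho$. In particular $\Delta$ is finite, and on these balls all
 the derivatives of $f$ are $O(1)$ and those of $\bbd f$ are $o(1)$.

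 In the chart at $y\in\Delta$ we have $J=J_0$ at the origin, where
 $J_0$ is the standard structure, and $\bd f(y)=0$. So the Taylor
 polynomial of degree two of $f$ is $f(y)+Q+R$, where $Q$ is a
 complex quadratic form and each monomial of $R$ contains some
 $\bar z_j$. The coefficients of $R$ are $o(1)$. Hence
 $\nabla\bd f(y)=\operatorname{Hess}Q+o(1)$, and $Q$ is
 non-degenerate. On each of the balls replace $f$ by
 $f-\chi(|z|/\rho)R$. This is a negligible change of $s_2$, and it
 gives the stated expansion.

 Suppose that, for infinitely many $k$, the new form fails to be
 positive at a point $x_k\notin B\cup\Delta$. Take a limit along
 $x_k$; it is the same for the old and the new sections. The zero
 $y_k$ of the old $\bd f$ near $z_\infty$ is a point of $\Delta$. The
 new $f$ has $df(y_k)=0$, so it satisfies \eqref{eqn:linear} with this
 same $y_k$. Also $\bbd f$ vanishes at $y_k$ and tends to zero in
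 $C^1$, so $|\bbd f(x_k)|=o(1)|x_k-y_k|$. As $x_k\neq y_k$, the
 covector $df(x_k)$ is positive for large $k$. This is a
 contradiction.
\end{proof}

\begin{lemma} \label{lem:morse}
 Fix $k$, and let $f$ have the expansion of lemma \ref{lem:critical}
 at $y$. Then $f$ can be changed in an arbitrarily small
 neighbourhood of $y$ so that $df$ is positive on that neighbourhood
 minus $y$, and $\a=\sum w_j\,dw_j$ near $y$ in an adapted chart and
 a frame of $L^3$.
\end{lemma}

\begin{proof}
 The chart $w=z/\sqrt k$ is adapted. Write $f=f(y)+Q_1(w)+r(w)$ with
 $r=O(|w|^3)$. The non-degenerate complex quadratic forms are the
 complement of a complex hypersurface, so there is a smooth path
 $Q_t$ of them from $Q_0=\frac12\sum w_j^2$ to $Q_1$. Put
 $f_t=f(y)+Q_t+tr$. Since $J-J_0=O(|w|)$, for small $|w|$ and all
 $t\in[0,1]$ we have
 $$
 |\bd f_t|\geq c|w|,\qquad |\bbd f_t|\leq C|w|^2,\qquad
 |\bd f_t/\bd t|\leq C|w|^2 ,
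 $$
 where the constants may now depend on $k$. Let $\e>0$. As
 $\int_0^\e dx/x$ diverges, there is a smooth function $\theta$ with
 values in $[0,1]$, equal to $0$ near $0$ and to $1$ on
 $[\e,\infty)$, with $|\theta'(x)|\leq\e/x$. Replace $f$ by
 $f_{\theta(|w|)}(w)$. The differential of this function differs from
 $df_t$, taken at $t=\theta(|w|)$, by at most $C\e|w|$. For small $\e$
 it is therefore positive on $0<|w|\leq\e$. Near $y$ we get
 $\a=s_1^3\sum w_j\,dw_j$.
\end{proof}

\section{Construction of generic sections} \label{sec:construction}

We use the Lov\'asz local lemma \cite{EL75} in the following form
\cite[corollary 5.1.2]{AS00}. {\em Consider finitely many events, each
of probability at most $\mu$. Suppose that each one is mutually
independent of a family consisting of all but at most $m$ of the
others. If $e\mu(m+1)\leq1$, then with positive probability none of
the events occurs.} The total number of events plays no role, and this
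is what makes the next result uniform in $k$.

\begin{theorem} \label{thm:generic}
 Given an asymptotically holomorphic sequence $s^0$ and $\delta>0$,
 there is a generic sequence $s$ with $|s-s^0|_{C^1}\leq\delta$.
\end{theorem}

\begin{proof}
 Choose $P_q$, for $q\in\Lambda$, independently and uniformly in a
 fixed ball about the origin of $\SP$, and put
 $$
 s=s^0+\sum_{q\in\Lambda}\tau_{q,P_q}.
 $$
 By lemma \ref{lem:peak} and \eqref{eqn:tail}, $s$ is asymptotically
 holomorphic, with bounds independent of the choices. Since
 $\tau_{q,P}$ is linear in $P$, we have $|s-s^0|_{C^1}\leq\delta$ if
 the ball is small enough.

 Let $D\geq1$, to be fixed at the end. The constants below do not
 depend on $D$, $k$, $p$ or the $P_q$. For $p\in\Lambda$ let $F_p$ be
 the local expression of $s$, and let $G_p$ be that of the truncated
 sum
 $$
 s^0+\sum_{d(p,q)\leq D}\tau_{q,P_q}.
 $$
 Again by lemma \ref{lem:peak} and \eqref{eqn:tail}, on $|z|\leq1$
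 the map $jG_p$ is bounded by $C$ and is $C$-Lipschitz, and
 \begin{equation} \label{eqn:truncate}
 |jF_p-jG_p|\leq\e,\qquad\text{where }\e=C_1e^{-D/2}
 \end{equation}
 for some constant $C_1$. We take $D$ so large that $\e\leq1$. Let
 $\SE_p$ be the event that $\dist(jG_p(z),Z)\leq2\e$ for some $z$
 with $|z|\leq1$.

 We estimate the probability of $\SE_p$. Fix $z$, and fix all the
 $P_q$ with $q\neq p$. Then $jG_p(z)$ equals $jP_p(z)$ plus a constant
 vector. The map $P\mapsto jP(z)$ is a linear isomorphism
 $\SP\to\C^N$. Its determinant does not depend on $z$, since
 translations act unipotently on $\SP$. So the random vector
 $jG_p(z)$ has density at most $C$, and lemma \ref{lem:tube} gives
 $$
 \Pr\big[\dist(jG_p(z),Z)\leq t\big]\leq C\,t^{2n+2}
 \qquad\text{for all }t>0.
 $$
 Choose an $\e$-dense set of at most $C\e^{-2n}$ points in the unit
 ball. If $\SE_p$ occurs then, by the Lipschitz bound,
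 $\dist(jG_p(z),Z)\leq C\e$ at one of these points. Therefore
 $$
 \Pr[\SE_p]\leq C\,\e^{-2n}\,\e^{2n+2}\leq C\,e^{-D}.
 $$

 The event $\SE_p$ depends only on the $P_q$ with $d(p,q)\leq D$.
 Thus it is mutually independent of the events $\SE_{p'}$ with
 $d(p,p')>2D$, and at most $CD^{2n}$ events are left over. Since
 $D^{2n}e^{-D}\to0$, the local lemma applies for some $D$ independent
 of $k$. Fix this $D$ and, for each $k$, choose the $P_q$ so that no
 $\SE_p$ occurs. By \eqref{eqn:truncate},
 $$
 \dist(jF_p(z),Z)\geq\e\qquad
 \text{for all }p\in\Lambda\text{ and }|z|\leq1 .
 $$
 As $\e$ does not depend on $k$, this inequality passes to every
 limit. So $s$ is generic.
\end{proof}

\section{Examples} \label{sec:examples}

The two foliations below prove theorem \ref{thm:main}.

\subsection{A foliation of Kupka type which is not a pencil}

Apply theorem \ref{thm:generic} with $s^0=0$, and then proposition
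\ref{prop:kupka}. For large $k$ we obtain a symplectic foliation $\a$
of Kupka type. The set $B$ is not empty. Indeed, the real Euler class
of $E$ is $2c_1(L)^2$, and $c_1(L)/k$ tends to $[\o]/2\pi$, whose
square is non-zero because $n\geq2$.

Near a point of $B$ take coordinates $(u,v,z_3,\dots,z_n)$ in which
$\a=u\,dv-2v\,du$. If $\a$ were equivalent to a Lefschetz pencil,
there would be a submersion $h:M-S_\a\to\CP^1$ with
$\ker dh=\ker\a$. Fix a small $r>0$. For small $b\in\C$, the path
 $$
 t\mapsto(be^{it},\,re^{2it},\,0,\dots,0),\qquad 0\leq t\leq\pi,
 $$
is tangent to $\ker\a$ and avoids $S_\a$. So the map
$b\mapsto h(b,r,0,\dots,0)$ takes the same value at $b$ and $-b$. But
$\a=-2r\,du$ at $(0,r,0,\dots,0)$, so this map is a local
diffeomorphism at $b=0$. This contradiction proves the first assertion
of theorem \ref{thm:main}.

\subsection{A foliation which is not of Kupka type}

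Fix a point $x_0\in M$ and work in the chart at $x_0$. Let
 $$
 H=z_1^3+\cdots+z_n^3,\qquad s^0=\tau_{x_0,(1,H)} .
 $$
The sequence $s^0$ is asymptotically holomorphic by lemma
\ref{lem:peak}, and $s^0=(\s_{x_0},H\s_{x_0}^2)$ on $|z|\leq2$. Apply
theorem \ref{thm:generic} with a small $\delta$, and make the
negligible correction of proposition \ref{prop:kupka}. On $|z|\leq2$
we then have $s_1\neq0$ and $|f-H|_{C^1}\leq C\delta+o(1)$, with $C$
independent of $\delta$.

On the shell $1\leq|z|\leq2$ the form $dH$ is $J_0$-linear and bounded
away from zero. So, for small $\delta$ and large $k$, both $f$ and
 $$
 f+\chi(|z|)(H-f)
 $$
have positive differential on the shell. In particular $\a$ has no
zeros there, and we can make the remaining changes of proposition
\ref{prop:kupka} away from the shell. Having done so, replace $f$ by
$f+\chi(|z|)(H-f)$ on $|z|\leq2$.

On $|z|\leq1$ the new form is $\a=s_1^3\,dH$. It is positive for
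$z\neq0$, because $J$ is close to $J_0$. It is also positive on the
shell, and it is unchanged outside $|z|\leq2$. Hence $\a$ is a
symplectic foliation, whose singular set is the disjoint union of $B$
and a finite set containing $x_0$. The $1$-jet of $\a$ vanishes at
$x_0$, and so does that of any equivalent form. Both models of
definition \ref{def:kupka} have non-zero $1$-jet. So $\a$ is not of
Kupka type, and the proof of theorem \ref{thm:main} is complete. \qed

\begin{remark}
 No other choice of defining form turns this example into one of
 Kupka type. Let $\a'$ be any smooth form near $x_0$ which vanishes on
 $\ker dH(z)$ for all $z\neq0$. These kernels are constant along
 rays, so each homogeneous term of the Taylor series of $\a'$ vanishes
 on them. They span $\C^n$, so $\a'(0)=0$. The linear term is a real
 bilinear map $\ell(z,\xi)$ which vanishes when
 $\sum z_m^2\xi_m=0$. This equation is preserved by changing the sign
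 of one coordinate $z_j$, so it implies $\ell(z_je_j,\xi)=0$, where
 $e_j$ is the $j$-th basis vector. Given $z_j$, and $\xi$ with no zero
 coordinate, the equation can be solved for the other $z_m$. Hence
 $\ell=0$, and the $1$-jet of $\a'$ vanishes at $x_0$.
\end{remark}

\end{document}
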